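\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The critical radius of cylinders]
{The critical radius of cylinders for the periodic fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional $s$-perimeter per period of sets in $\R^n$ that have period one in one direction and prescribed volume per period. We show that a straight cylinder is a minimizer exactly when its radius is at least a critical value, and is the unique minimizer above that value. In every dimension the critical radius is bounded independently of $s\in(0,1)$, and as $n\to\infty$ it equals $(1+o(1))\sqrt n/(2\pi)$, uniformly in $s$. In the plane it is less than $3/10$ for every $s$; the previous uniform bound was $14$. We also find its first-order expansion as $s\uparrow1$. This shows that, for $s$ close to one, all strips of half-width at least $1/(2\pi)$ are unique minimizers, and that the constant $1/(2\pi)$ is optimal. The uniform bounds come from a stronger fact: wide cylinders minimize the heat loss at each time separately. We prove it using hypercontractivity on the circle and a telescoping argument.
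\end{abstract}

\maketitle

\section{Introduction and main results}
Among sets that are periodic in one direction and have a given volume per period, a straight cylinder has the least fractional perimeter once that volume is large. This paper is about how large it must be. We bound the critical radius independently of the fractional exponent in every dimension. We then determine it asymptotically in two regimes: in high dimension, and in the plane when the exponent approaches one.

Let $n\ge2$ and $s\in(0,1)$, and write points of $\R^n$ as $(x,z)\in\R\times\R^{n-1}$. For a measurable set $E$ of period one in $x$, put
\[
 \Pp_s(E)=\int_{E\cap\{0<x<1\}}\int_{\R^n\setminus E}|X-Y|^{-n-s}\,dY\,dX .
\]
Let $C_R=\R\times B_R$ be the cylinder of radius $R$. In the plane we also write $S_a=\R\times(-a,a)$. We call $C_R$ \emph{minimizing} if $\Pp_s(E)\ge\Pp_s(C_R)$ for every periodic $E$ with the same volume per period.

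The question whether wide cylinders are minimizing was raised by D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDPV}. Cabr\'e, Csat\'o, and Mas \cite{CCM} proved that minimizers exist and are symmetric, and conjectured that the answer is yes. Seo settled the conjecture in two papers. In \cite{Seo1} he showed that planar strips with $a\ge14$ are the unique minimizers for every $s$. In \cite{Seo2} he treated every dimension, and more generally products of a closed manifold with a Euclidean space, with a sufficient radius that depends on $s$. That radius is explicit. Condition $(\mathrm I_1)$ in \cite[Section 3]{Seo2} shows that it tends to infinity as $s\uparrow1$, grows at least linearly in $n$, and exceeds $1/\pi$ in the plane. Our first theorem removes the dependence on $s$ and gives the sharp growth in $n$.

\begin{theorem}\label{t:dim}
For every $n\ge2$ and $s\in(0,1)$ there is $r_*(n,s)\in(0,\infty)$ such that $C_R$ is minimizing if and only if $R\ge r_*(n,s)$. If $R>r_*(n,s)$, every minimizer is a translate of $C_R$ up to a null set. Moreover, there are finite numbers $\eps_n\to0$, independent of $s$, such that
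\begin{equation}\label{e:dim}
 \sqrt{n-3+s}\le2\pi\,r_*(n,s)\le(1+\eps_n)\sqrt n
 \qquad(n\ge3,\ 0<s<1).
\end{equation}
\end{theorem}

In the plane we obtain more precise information. For a disk $D$ of radius $1/\pi$, set
\[
 \Theta=\sum_{k\in\mathbb Z\setminus\{0\}}\int_D\int_D|X-Y+(k,0)|^{-3}\,dY\,dX,
 \qquad c_*=6\log2-4-\frac\Theta2 .
\]

\begin{theorem}\label{t:plane}
\textup{(i)} For every $s\in(0,1)$,
\[
 \frac e{8\pi}\le r_*(2,s)<\frac3{10}.
\]
\textup{(ii)} The constant $c_*$ is positive, and
\[
 r_*(2,s)=\frac1{2\pi}\bigl(1-c_*(1-s)+o(1-s)\bigr)\qquad\text{as }s\uparrow1 .
\]
In particular, there is $s_0<1$ such that $S_a$ is the unique minimizer, up to translations and null sets, whenever $s_0<s<1$ and $a\ge1/(2\pi)$. No smaller constant has this property.
\end{theorem}

For period $L$, all radii are multiplied by $L$. Thus in the plane an area of $\frac35L^2$ per period suffices for every $s$, in place of the $28L^2$ of \cite{Seo1}. The best half-width that works for all $s$ at once lies between $1/(2\pi)\approx0.159$ and $3/10$. We expect that it equals $1/(2\pi)$, but we prove this only for exponents above the non-explicit number $s_0$. The margin is narrow, since $c_*\approx0.0044$. We do not address the remainder terms of \cite{Seo1,Seo2} or the general base manifolds of \cite{Seo2}.

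For the classical perimeter, the periodic problem was analyzed by Pedrosa and Ritor\'e \cite{PR}, and large volumes in general products by Ritor\'e and Vernadakis \cite{RV}. There a cylinder is stable exactly when $2\pi R\ge\sqrt{n-2}$. A stability radius for $\Pp_s$ was announced in \cite[Theorem 1.3]{CCM}. Our lower bound in \eqref{e:dim} comes from a second variation, so stability and minimality set in at the same radius to leading order in $n$. This is false in the plane. Bruera \cite{Bruera} showed that the planar stability radius is $O(\sqrt{1-s})$, whereas $r_*(2,s)\to1/(2\pi)$.

As in \cite{Seo2}, we write $\Pp_s$ as an integral over $t>0$ of the heat loss
\[
 H_t(E)=|E|-\langle\chi_E,e^{t\Delta}\chi_E\rangle ,
\]
where $E$ is regarded as a subset of the product of a circle with $\R^{n-1}$. Uniformity in $s$ follows because the comparison holds at each time.

\begin{proposition}\label{p:heat}
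There are finite radii $\rho_n$, with $\rho_2<3/10$ and $\limsup_{n\to\infty}2\pi\rho_n/\sqrt n\le1$, such that
\[
 H_t(E)\ge H_t(C_R)
\]
for all $R\ge\rho_n$, all $t>0$, and all periodic $E\subset\R^n$ with the same volume per period as $C_R$.
\end{proposition}

The same cylinders therefore minimize every nonlocal perimeter whose kernel is a positive mixture of Gaussians.

The proof starts from the scheme of \cite{Seo1,Seo2}. One replaces the sections of $E$ by balls and weighs the interaction between unequal sections against the concavity of the energy of a ball. At long times we bound the interaction of two balls by a power of the product of their volumes and apply Weissler's sharp hypercontractive inequality on the circle \cite{Weissler}. At short times we concatenate many steps to reach a longer time. Telescoping of this kind was used in \cite{Seo1}, following \cite{Ponce}. Here it is arranged to lose asymptotically nothing in high dimension, and this yields the sharp constant in \eqref{e:dim}. In the plane we use the spectral gap as in \cite{Seo2}, and then reduce to profiles that take only two values. Section~\ref{s:profiles} sets up these comparisons, and Section~\ref{s:proofs} derives the results from them.

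\section{Profile comparisons}\label{s:profiles}
From now on we dilate so that \emph{the period is $2\pi$}. The critical radius becomes $R_*=2\pi r_*$. We put $\T=\R/2\pi\mathbb Z$, $d=n-1$, $\nu=d/2$, and
\[
 K_t(z)=(4\pi t)^{-\nu}e^{-|z|^2/4t}\qquad(z\in\R^d).
\]

\subsection{Stretching, symmetrization, and the profile representation}
Write $|X|^{-n-s}$ as an integral of Gaussians, periodize, and apply Plancherel's theorem. For $E\subset\T\times\R^d$ of finite measure this gives
\begin{equation}\label{e:subord}
 \Pp_s(E)=c_{n,s}\int_0^\infty H_t(E)\,\frac{dt}{t^{1+s/2}}
 =c'_{n,s}\sum_{k\in\mathbb Z}\int_{\R^d}(k^2+|\xi|^2)^{s/2}|\widehat{\chi_E}(k,\xi)|^2\,d\xi
\end{equation}
with positive constants. We write $P_s$ for the Euclidean fractional perimeter. The fractional isoperimetric inequality says that balls are the only minimizers of $P_s$ at fixed volume \cite{AL,FS}.

The existence of a single threshold follows from stretching the Euclidean factor, a device used for other problems on products in \cite{RV,TTV}.

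\begin{lemma}\label{l:stretch}
The radii $R$ for which $C_R$ is minimizing form a closed subset of $(0,\infty)$. If $C_R$ is minimizing and $\lambda>1$, then $C_{\lambda R}$ is the unique minimizer of its volume, up to translations and null sets. If $C_R$ minimizes $H_t$ for all $t>0$, then so does $C_{\lambda R}$.
\end{lemma}

\begin{proof}
Let $E^\lambda=\{(x,\lambda z):(x,z)\in E\}$. Then $\lambda^{s-d}\Pp_s(E^\lambda)$ is the last expression in \eqref{e:subord} with $k^2$ replaced by $\lambda^2k^2$. Hence
\[
 \lambda^{d-s}\Pp_s(E)\le\Pp_s(E^\lambda)\le\lambda^d\Pp_s(E).
\]
For finite perimeter, the first inequality is an equality exactly when $E$ has the form $\T\times F$. In that case $\Pp_s(E)$ is a constant multiple of $P_s(F)$, so the isoperimetric inequality gives the second assertion. The upper bound shows that if $E$ beats $C_R$, then $E^\lambda$ beats $C_{\lambda R}$ for $\lambda$ close to one. This gives the first assertion. Finally, the same Fourier computation yields $H_t(E^\lambda)\ge\lambda^dH_{t/\lambda^2}(E)$, with equality for cylinders.
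\end{proof}

Let $X$ be uniform on $\T$, and let $h$ be an independent centered Gaussian of variance $2t$. For a function $f$ on $\T$ we abbreviate $f(X)$ by $f$ and $f(X+h)$ by $f'$. We write $\E_t$ for the expectation, or $\E$ if $h$ does not appear. The symbol $\E_\infty$ means that the two points are independent and uniform. For Hilbert-valued $f$ we have $\frac12\E_t\|f-f'\|^2=\sum_k(1-e^{-tk^2})\|\hat f_k\|^2$, so
\begin{equation}\label{e:gap}
 (1-e^{-t})\Var f\le\tfrac12\E_t\|f-f'\|^2\le t\,\E\|\partial_xf\|^2 .
\end{equation}
For $f\ge0$ we also use
\begin{equation}\label{e:hyper}
 \E_t[ff']\le\bigl(\E f^{1+e^{-t}}\bigr)^{2/(1+e^{-t})},
 \qquad
 \E_t[f'\mid X]\le\bigl(1+\sqrt{\pi/t}\bigr)\E f .
\end{equation}
The first inequality is Weissler's theorem \cite{Weissler} that $e^{t\Delta/2}$ is a contraction from $L^{1+e^{-t}}(\T)$ to $L^2(\T)$, for normalized measure. The second holds because the heat kernel is at most $\sum_ke^{-tk^2}$.

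Fix $R$ and $t$. For $p\ge0$ let $B(p)$ be the centered ball of volume $p|B_R|$, and define
\begin{gather*}
 J(p,q)=\frac1{|B_R|}\int_{B(p)}\int_{B(q)}K_t(z-\tilde z)\,d\tilde z\,dz,\qquad j(p)=J(p,p),\\
 N(p,q)=j(p)+j(q)-2J(p,q),\qquad b(p)=j(p)-j(1)-j'(1)(p-1).
\end{gather*}
On the functions $j$ and $b$, a prime denotes the derivative. Note that $N(p,q)=\|\xi_p-\xi_q\|_2^2$, where $\xi_p=|B_R|^{-1/2}K_{t/2}*\chi_{B(p)}$.

If $|E|=|C_R|$ and $E_x$ is the section of $E$ at $x$, then the \emph{profile} $v(x)=|E_x|/|B_R|$ is nonnegative with mean one. The Riesz rearrangement inequality, applied to each pair of sections, gives
\begin{equation}\label{e:profile}
 \frac{H_t(E)-H_t(C_R)}{|C_R|}\ge j(1)-\E_tJ(v,v')=\tfrac12\E_tN(v,v')-\E\,b(v),
\end{equation}
with equality if the sections are centered balls. All terms are finite because $0\le J(p,q)\le\min\{p,q\}$. We call the time $t$ \emph{good} if the right side is nonnegative for every profile. By Lemma~\ref{l:stretch}, Proposition~\ref{p:heat} amounts to finding a radius for which all times are good.

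\subsection{The interaction of two balls and the concavity deficit}
The derivative $\partial_pJ$ is the value on $\partial B(p)$ of the radially decreasing function $K_t*\chi_{B(q)}$. Also, $j'(p)/2$ is the Gaussian mass of a translate of $B(p)$ whose boundary contains the origin, and these translates increase to a half-space. Thus, as noted in \cite{Seo2}, $J$ is concave in each variable, $j$ is convex, and $0\le j'\le1$. In particular $b\ge0$, and $N$ is convex in each variable.

Let $r$ and $\tilde r$ be the radii of $B(p)$ and $B(q)$, and put $\tau=r\tilde r/2t$. The average of $e^{\tau\omega_1}$ over the unit sphere is $\Gamma(\nu)(2/\tau)^{\nu-1}I_{\nu-1}(\tau)$, where $I$ is the modified Bessel function. The average of $\omega_1e^{\tau\omega_1}$ is the same expression with $I_\nu$ in place of $I_{\nu-1}$, so $I_\nu\le I_{\nu-1}$. Differentiating in $p$ and $q$, and using the heat equation with the divergence theorem in both variables, we obtain
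\begin{align}
 \partial_p\partial_qJ&=\frac{\tau\,e^{-\tau}I_{\nu-1}(\tau)}{d\sqrt{pq}}\;e^{-(r-\tilde r)^2/4t},\label{e:Jpq}\\
 -\partial_tJ&=\frac\nu t\sqrt{pq}\;e^{-\tau}I_\nu(\tau)\;e^{-(r-\tilde r)^2/4t}.\label{e:Jt}
\end{align}
So $J$ decreases in $t$, and by Plancherel's theorem so does $N$. Multiplying both volumes by $\lambda$ multiplies $J$ by $\lambda$ and replaces $t$ by $t\lambda^{-1/\nu}$. Hence
\begin{equation}\label{e:scale}
 J(\lambda p,\lambda q)\ge\lambda J(p,q),\qquad N(\lambda p,\lambda q)\ge\lambda N(p,q)\qquad(\lambda\ge1).
\end{equation}

Put $\beta(\tau)=e^{-\tau}I_\nu(\tau)$ and $\phi(\tau)=\nu\int_0^\tau\beta(\zeta)\,d\zeta/\zeta$. Poisson's integral for $I_\nu$ reads
\begin{equation}\label{e:poisson}
 \varpi(\tau):=\sqrt{2\pi\tau}\,\beta(\tau)
 =\frac1{\Gamma(\nu+\frac12)}\int_0^{2\tau}e^{-\zeta}\zeta^{\nu-1/2}\Bigl(1-\frac\zeta{2\tau}\Bigr)^{\nu-1/2}d\zeta .
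\end{equation}
Thus $\varpi$ increases to $1$. The integrand, taken against $d\zeta/\zeta$, is log-concave in $(\log\zeta,\log\tau)$. By Pr\'ekopa's theorem, $\beta$ and then $\phi$ are log-concave functions of $\log\tau$. We set
\[
 y=\frac{R^2}{2t},\qquad \mu=\frac d{\sqrt{2\pi y}}=\frac dR\sqrt{\frac t\pi},\qquad \kappa=\kappa(t)=\frac{\beta(y)}{\phi(y)} .
\]
When $\beta$, $\phi$, and $\varpi$ appear without an argument, they are evaluated at $y$. For $\gamma<1$, $\gamma\ne0$, let
\[
 \Phi_\gamma(p)=\frac{p-p^{1-\gamma}}\gamma-(p-1).
\]
This function vanishes to second order at $p=1$, equals $1$ at $p=0$, and has second derivative $(1-\gamma)p^{-1-\gamma}$.

\begin{lemma}\label{l:deficit}
We have $j(1)=\phi\ge1-\mu$ and $\beta=\mu\varpi/d$. Moreover,
\begin{gather}
 J(p,q)\le j(\sqrt{pq})\le\phi\,(pq)^{(1+\kappa)/2},\label{e:power}\\
 b\le\beta\,\Phi_{-\kappa},\qquad b'\le\mu .\label{e:b}
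\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{e:Jt} from $t$ to $\infty$ gives $j(p)=p\,\phi(yp^{1/\nu})$ and the first inequality in \eqref{e:power}. Letting $t\downarrow0$ shows that $\phi(\infty)=1$. Hence $1-\phi=\nu\int_y^\infty\beta(\zeta)\,d\zeta/\zeta\le\mu$ by \eqref{e:poisson}. The function $\log j$ is concave in $\log p$, with slope $1+\kappa$ at $p=1$. This gives $j(p)\le\phi\,p^{1+\kappa}$ and $j'(1)=\phi(1+\kappa)$. The remaining inequalities follow, using $j'\le1$ for the last one.
\end{proof}

\begin{lemma}\label{l:kappa}
The function $\kappa(t)/t$ is nonincreasing, and $t(1-\kappa(t))$ is nonnegative and nondecreasing. If $\mu<1$, then $\kappa\le\mu/(d(1-\mu))$. In all cases,
\begin{equation}\label{e:kappa}
 \frac{\tau\beta'(\tau)}{\beta(\tau)}\le\frac{\nu^2}{2\tau},
 \qquad
 \kappa\le\tanh\Bigl(\frac12\arsinh\frac{td}{R^2}\Bigr)+\frac2d .
\end{equation}
\end{lemma}

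\begin{proof}
We have $\nu\kappa=-t\,\partial_t\log j(1)$. By Plancherel's theorem, $j(1)$ is a log-convex function of $t$. By its definition, $t^\nu j(1)$ is a decreasing log-convex function of $1/t$. These two facts give the first sentence, and Lemma~\ref{l:deficit} gives the second.

The function $U=\tau I_\nu'/I_\nu$ is increasing, since $I_\nu$ is a sum of powers with positive coefficients. Bessel's equation gives $\tau U'=\tau^2+\nu^2-U^2$. Hence
\[
 \frac{\tau\beta'(\tau)}{\beta(\tau)}\le\eta(\tau):=\sqrt{\tau^2+\nu^2}-\tau\le\frac{\nu^2}{2\tau}.
\]
Since $\tau\eta(\tau)$ increases, $\beta(y/\lambda)\ge\beta(y)e^{-\eta(y)(\lambda-1)}$ for $\lambda\ge1$. Therefore
\[
 \frac1{\nu\kappa}\ge\int_1^\infty e^{-\eta(y)(\lambda-1)}\frac{d\lambda}\lambda\ge\frac1{\eta(y)+1}.
\]
It remains to note that $\eta(y)/\nu=\tanh(\frac12\arsinh(\nu/y))$ and $\nu/y=td/R^2$.
\end{proof}

\subsection{A hypercontractive estimate at long times}

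\begin{lemma}\label{l:long}
\textup{(a)} If $\kappa(t)\le\tanh(t/2)$, then $t$ is good.

\textup{(b)} If $\kappa(9/8)\le1/2$, then every $t\ge9/8$ is good.

\textup{(c)} If $\kappa(t_0)\le4t_0/9$ for some $t_0\le9/8$, then every $t\ge t_0$ is good.
\end{lemma}

\begin{proof}
The hypothesis of (a) says that $\frac{1+\kappa}2(1+e^{-t})\le1$. Apply \eqref{e:power}, then \eqref{e:hyper} with $f=v^{(1+\kappa)/2}$, and then Jensen's inequality. This gives $\E_tJ(v,v')\le\phi=j(1)$.

In case (b), Lemma~\ref{l:kappa} gives
\[
 1-\kappa(t)\ge\frac9{16t}\ge\frac2{e^t+1}=1-\tanh\frac t2\qquad(t\ge9/8).
\]
The middle inequality holds because the minimum of $9e^t+9-32t$ is $41-32\log(32/9)>0$.

In case (c), Lemma~\ref{l:kappa} gives $\kappa(t)\le4t/9$ for $t\ge t_0$, so (b) applies. On $[0,9/8]$ we have $4t/9\le\tanh(t/2)$, by concavity and $\tanh(9/16)>1/2$.
\end{proof}

\subsection{A telescoping estimate at short times}

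\begin{lemma}\label{l:chain}
Let $d\ge2$ and $c,\delta\in(0,1]$, and let $m\ge1$ be an integer. Put $w=\sqrt{v+c}$, $y_c=yc^{1/\nu}$, and
\[
 \Lambda=\frac4d\,y_c\,\beta(y_c)\,e^{-\delta^2/(\pi\mu^2)} .
\]
Then every profile $v$ satisfies
\begin{equation}\label{e:chain}
 \E_tN(v,v')\ge\frac\Lambda{m(m+3/\delta)}\,\E_{m^2t}(w-w')^2 .
\end{equation}
In particular, if $m\mu\le1$, then
\begin{equation}\label{e:chain1}
 \E_tN(v,v')\ge\frac\varpi{9m}\,\E_{m^2t}\bigl(\sqrt{1+v}-\sqrt{1+v'}\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $N(p,q)\ge N(p+c,q+c)$. Let $p<q$, let $S=B(q)\setminus B(p)$ have radii $r<\tilde r$, and let $V=K_t*\chi_S$. Then $(\partial_p+\partial_q)N=2V(\tilde re_1)-2V(re_1)$. Reflection in the hyperplane $z_1=(r+\tilde r)/2$ maps $S\cap\{z_1>(r+\tilde r)/2\}$ into $S$. Hence $V(re_1)\ge V(\tilde re_1)$, as required.

Next we claim that
\begin{equation}\label{e:huber}
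 N(p,q)\ge\Lambda\min\Bigl\{(\sqrt q-\sqrt p)^2,\ \frac\delta3\,|q-p|\Bigr\}\qquad(p,q\ge c).
\end{equation}
By \eqref{e:scale} we may assume that $p=c<q$. Put $q_1=c(1+\delta)^2$. The radii corresponding to volumes in $[c,q_1]$ differ by at most $2R\delta/d$, and $\tau\beta(\tau)$ is increasing. So \eqref{e:Jpq} gives $\partial_p\partial_qJ\ge\Lambda/(4\sqrt{pq})$ on $[c,q_1]^2$. Since $N(c,q)$ is the integral of this mixed derivative over $[c,q]^2$, the claim follows for $q\le q_1$. For $q>q_1$, convexity gives
\[
 N(c,q)\ge\frac{q-c}{q_1-c}\,N(c,q_1)\ge\frac{\Lambda\delta}{2+\delta}\,(q-c).
\]

Now let $v_i=v(X+ih)$ and $w_i=\sqrt{v_i+c}$ for $0\le i\le m$, and put $\ell=|w_m-w_0|$. The intervals between consecutive $w_i$ cover the interval between $w_0$ and $w_m$. Let $A$ be the total length of those intervals for which the minimum in \eqref{e:huber} is the first entry. The other intervals cover a subset of $[0,\infty)$ of measure at least $\ell-A$. The integral of $2\zeta\,d\zeta$ over this subset is at least $(\ell-A)_+^2$. Hence
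\[
 \sum_{i=0}^{m-1}N(v_i,v_{i+1})\ge\Lambda\Bigl(\frac{A^2}m+\frac\delta3(\ell-A)_+^2\Bigr)\ge\frac{\Lambda\,\ell^2}{m+3/\delta}.
\]
All terms on the left have the same expectation, and $mh$ has variance $2m^2t$. This proves \eqref{e:chain}. For \eqref{e:chain1}, take $c=1$ and $\delta=\mu$, so that $\Lambda=2e^{-1/\pi}\varpi/(\pi\mu)$.
\end{proof}

In the plane a simpler estimate is available. Let $d=1$ and $R=a$, and let $u=av$ be the half-width. Define
\[
 G_t(r)=\int_0^{|r|}(|r|-z)K_t(z)\,dz,\qquad D_t=\E\,G_t(2u)-G_t(2a).
\]
Then $a\,j(p/a)=G_t(2p)$, and $G_t(r)\ge|r|/2-\sqrt{t/\pi}$. Discarding the interaction between the two components of a shell gives $aN(v,v')\ge2G_t(u-u')$. Thus
\begin{equation}\label{e:planar}
 a\Bigl(\tfrac12\E_tN(v,v')-\E\,b(v)\Bigr)\ge\E_tG_t(u-u')-D_t .
\end{equation}
The function $G_t$ is convex, and $G_{m^2t}(mr)=mG_t(r)$. Telescoping along the points $X+ih$ therefore yields
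\begin{equation}\label{e:chain2}
 \E_tG_t(u-u')\ge\frac1m\,\E_{m^2t}G_{m^2t}(u-u').
\end{equation}
Finally, $2G_t(p-q)=\|f_p-f_q\|_2^2$ with $f_p=K_{t/2}*\chi_{(0,p)}$. So \eqref{e:gap} gives
\begin{equation}\label{e:meanfield}
 \E_tG_t(u-u')\ge(1-e^{-t})\,\E_\infty G_t(u-u'),\qquad \E_\infty G_t(u-u')=\Var f_u .
\end{equation}

\begin{lemma}\label{l:twopoint}
For every $u\ge0$ with mean $a$ and all $t,\tilde t>0$,
\[
 \E_\infty G_{\tilde t}(u-u')\ge\frac{2G_{\tilde t}(a)}{\sqrt{t/\pi}}\;D_t .
\]
\end{lemma}

\begin{proof}
The left side is a variance, so it is a concave function of the law of $u$. The right side is affine in that law. Every law of mean $a$ is a mixture of laws of mean $a$ that have at most two atoms. We may therefore assume that $u$ takes two values $p<a<q$, with probabilities $\theta$ and $1-\theta$. Put $L=q-p$ and $f(z)=G_t(2z)$.

In terms of divided differences, $D_t=\theta(1-\theta)L^2f[p,a,q]$. The function $f$ is convex with decreasing second derivative. Its slope is at most one, $f(0)=0$, and $a-f(a)\le\sqrt{t/\pi}$. Hence
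\[
 f[p,a,q]\le f[0,a,a]\le\frac{\sqrt{t/\pi}}{a^2},
 \qquad
 L\,f[p,a,q]=f[a,q]-f[p,a]\le1-\frac{f(a)}a\le\frac{\sqrt{t/\pi}}a .
\]
So $D_t\le\theta(1-\theta)\sqrt{t/\pi}\,a^{-2}L\min\{L,a\}$.

The left side of the asserted inequality equals $2\theta(1-\theta)G_{\tilde t}(L)$. Since $G_{\tilde t}(r)/r$ increases and $G_{\tilde t}(r)/r^2$ decreases, we have $G_{\tilde t}(L)\ge G_{\tilde t}(a)\,a^{-2}L\min\{L,a\}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{p:heat}]
We show that all times are good in three cases: for $d=1$ and $R=1.88$; for any $d\ge2$ and large $R$; and for $R^2=(1+\eps)d$ with $d$ large in terms of $\eps$. This suffices, because $1.88/(2\pi)<3/10$.

\smallskip
\noindent\emph{The plane.}
Let $a=1.88$. At $t_0=8/9$ we have $\mu<0.283$, so $\kappa(t_0)<0.283/0.717<32/81$. By Lemma~\ref{l:long}(c), every $t\ge8/9$ is good.

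For $t<8/9$, choose an integer $m$ with $\tilde t=m^2t\in[2/9,8/9]$. By \eqref{e:chain2}, \eqref{e:meanfield}, and Lemma~\ref{l:twopoint}, we have $\E_tG_t(u-u')\ge F(\tilde t)D_t$, where
\[
 F(\tilde t)=(1-e^{-\tilde t})\;g\Bigl(\frac a{\sqrt{2\tilde t}}\Bigr),
 \qquad g(z)=2\int_0^z(z-\zeta)e^{-\zeta^2/2}\,d\zeta .
\]
Since $D_t\ge0$, by \eqref{e:planar} it suffices to show that $F\ge1$ on $[2/9,8/9]$. The function $g(z)$ is a constant multiple of $z\phi(z^2/4)$. Both factors of $F$ are therefore log-concave in $\log\tilde t$, and we need only check the endpoints. The bounds
\[
 g(z)\ge\sqrt{2\pi}\,z-2,\qquad g(z)\ge z^2-\frac{z^4}{12}+\frac{z^6}{120}-\frac{z^8}{1344}
\]
give $g(2.82)>5.06$ and $g(1.41)>1.71$. Hence $F(2/9)>0.199\cdot5.06>1$ and $F(8/9)>0.588\cdot1.71>1$.

\smallskip
\noindent\emph{Fixed dimension.}
Let $d\ge2$ and let $R$ be large. Lemmas~\ref{l:kappa} and~\ref{l:long}(c) show that every $t\ge1$ is good. For $t<1$ take $m=\lceil t^{-1/2}\rceil$, so that $1\le m^2t\le4$. For large $R$ we have $m\mu\le1$ and $\varpi\ge1/2$.

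Put $w=\sqrt{1+v}$. Since $\E w^2=2$, we have $\Var w\ge\frac12\E(w-\sqrt2)^2$. Thus \eqref{e:chain1} and \eqref{e:gap} give
\[
 \tfrac12\E_tN(v,v')\ge\frac{\sqrt t}{120}\,\E(w-\sqrt2)^2 .
\]
Since $\kappa\le1$, we have $\Phi_{-\kappa}(p)\le(p-1)^2$. So \eqref{e:b} gives
\[
 b(v)\le\mu\min\{(v-1)^2,|v-1|\}\le10\mu\,(w-\sqrt2)^2 .
\]
As $\mu=d\sqrt{t/\pi}/R$, the time $t$ is good once $R$ is large, independently of $t$.

\smallskip
\noindent\emph{High dimension: long times.}
Fix $\eps\in(0,1)$, and let $R^2=(1+\eps)d$ and $T=12/\eps$. Below, $O$ and $o$ refer to $d\to\infty$. They may depend on $\eps$, but not on $t$ or $v$.

By \eqref{e:kappa}, $\kappa(9/8)<0.45+2/d$. For $T/d\le t\le9/8$, the same inequality gives
\[
 \kappa(t)\le\tanh\frac t{2(1+\eps)}+\frac2d\le\tanh\frac t2-\frac{\eps t}6+\frac2d\le\tanh\frac t2 .
\]
By Lemma~\ref{l:long}, every $t\ge T/d$ is good when $d$ is large.

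Assume from now on that $t<T/d$. Then
\[
 t=\frac{\pi(1+\eps)\mu^2}d,\qquad \mu\le\sqrt T,\qquad y\ge\frac{d^2}{2T},\qquad \kappa=O(1/d).
\]
The Gamma distribution in \eqref{e:poisson} gives mass at least $1/2$ to $\{\zeta\le2d\}$. Hence $\varpi\ge\frac12e^{-2T}$ for large $d$.

\smallskip
\noindent\emph{High dimension: the main estimate.}
We claim that, for large $d$,
\begin{equation}\label{e:main}
 \tfrac12\E_tN(v,v')\ge\Bigl(1+\frac\eps3\Bigr)\E\,b(\min\{v,d\}).
\end{equation}
Choose $\theta\in(0,T^{-1/2}]$ so small that $(1+\eps)e^{-\theta^2}/(1+3\theta)>1+\eps/2$. Apply Lemma~\ref{l:chain} with
\[
 c=1/d,\qquad\delta=\theta\mu,\qquad m=\lceil\theta^{-2}/\mu\rceil .
\]
Then $3/\delta\le3\theta m$ and $m^2t=O(1/d)$. Also $y_c/y\to1$, and the first inequality in \eqref{e:kappa} gives $\beta(y_c)\ge(1-o(1))\beta$.

Put $\tilde v=(v+c)/(1+c)$, which has mean one, and let
\[
 \gamma=\tfrac12(1-e^{-m^2t})=(1-o(1))\,m^2t/2 .
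\]
By \eqref{e:hyper} and $\E\tilde v^{1-\gamma}\le1$,
\[
 \tfrac12\E_{m^2t}(w-w')^2\ge1-\bigl(\E\tilde v^{1-\gamma}\bigr)^{1/(1-\gamma)}
 \ge1-\E\tilde v^{1-\gamma}=\gamma\,\E\,\Phi_\gamma(\tilde v).
\]
Insert this into \eqref{e:chain} and use $2yt/d=1+\eps$. For large $d$ we obtain
\[
 \tfrac12\E_tN(v,v')\ge\Bigl(1+\frac\eps2\Bigr)\beta\;\E\,\Phi_\gamma(\tilde v).
\]

Now compare the functions $p\mapsto\Phi_\gamma((p+c)/(1+c))$ and $\Phi_{-\kappa}$. Both vanish to second order at $p=1$. Since $\gamma$ and $\kappa$ are $O(1/d)$, the ratio of their second derivatives is $1+o(1)$ on $[d^{-1/2},d]$. On $[0,d^{-1/2}]$ the first function is at least $1-o(1)$ and the second is at most $1$. The first function also increases for $p\ge1$. Together with \eqref{e:b}, this proves \eqref{e:main}.

\smallskip
\noindent\emph{High dimension: large sections.}
It remains to handle the part of $v$ above $d$. Let $\mu_1=\eps e^{-2T}/1200$.

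Suppose first that $\mu\le\mu_1$. Use \eqref{e:chain1} with $m=\lceil\mu_1/\mu\rceil\le2\mu_1/\mu$ and $w=\sqrt{1+v}$. Since $m^2t\ge\mu_1^2/d$, the second inequality in \eqref{e:hyper} gives $\E_{m^2t}[w'\mid X]=O(d^{1/4})$. By Jensen's inequality, $\E_{m^2t}[(w-w')^2\mid X]\ge v/4$ on $\{v>d\}$ for large $d$. Therefore
\[
 \tfrac12\E_tN(v,v')\ge\frac{\varpi\mu}{144\mu_1}\,\E(v-d)_+\ge\frac{4\mu}\eps\,\E(v-d)_+ .
\]
By \eqref{e:b}, $b(v)\le b(\min\{v,d\})+\mu(v-d)_+$. Combining this with \eqref{e:main}, we get
\[
 \E\,b(v)\le\Bigl(\frac1{1+\eps/3}+\frac\eps4\Bigr)\tfrac12\E_tN(v,v')\le\tfrac12\E_tN(v,v').
\]

Suppose next that $\mu>\mu_1$. Then $t\ge\mu_1^2/d$, and $\phi=\mu\varpi/(d\kappa)$ is bounded below by a positive constant depending only on $\eps$. Put $\hat v=\min\{v,d/2\}$ and $\alpha=1-\E\hat v$. Concavity and $0\le J(p,q)\le q$ give $\partial_pJ\le2q/d$ for $p\ge d/2$. By \eqref{e:hyper},
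\[
 \E_tJ(v,v')\le\E_tJ(\hat v,\hat v')+\frac4d\bigl(1+\sqrt{\pi/t}\bigr)\alpha
 =\E_tJ(\hat v,\hat v')+o(1)\,\alpha .
\]
If $\alpha\le1/2$, then $\hat v/(1-\alpha)$ is a profile bounded by $d$. So \eqref{e:main} and \eqref{e:scale} give $\E_tJ(\hat v,\hat v')\le(1-\alpha)\phi$. If $\alpha>1/2$, then $N\ge0$ and \eqref{e:power} give
\[
 \E_tJ(\hat v,\hat v')\le\E\,j(\hat v)\le d^\kappa(1-\alpha)\phi\le(1-\alpha)\phi+o(1)\,\alpha .
\]
In both cases $\E_tJ(v,v')\le\phi-(\phi-o(1))\alpha\le j(1)$. Thus $t$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Lemma~\ref{l:stretch}, Proposition~\ref{p:heat}, and \eqref{e:subord} give all the assertions except the lower bounds. Positivity of $r_*(2,s)$ is proved below, with Theorem~\ref{t:plane}(i). Let $d\ge2$ and suppose that $C_R$ is minimizing. We must show that $R^2\ge d-2+s$.

Test with the set whose sections are the balls $B(v(x))$, where $v=1+\eps\cos x$. The upper bound in \eqref{e:gap}, applied to $\xi_v$, gives
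\[
 \tfrac12\E_tN(v,v')\le t\,\E\bigl[(\partial_xv)^2\,\partial_p\partial_qJ(v,v)\bigr].
\]
By scaling, the integrals $\int_0^\infty\partial_p\partial_qJ(p,p)\,t^{-s/2}dt$ and $\int_0^\infty(p-j(p))\,t^{-1-s/2}dt$ are multiples of powers of $p$, the second with exponent $1-s/d$. Let $A_1$ and $A_0$ be their respective values at $p=1$. Integrating the equality case of \eqref{e:profile} in $t$ and letting $\eps\to0$, we find that
\[
 A_1\ge\frac{s(d-s)}{2d^2}\,A_0 .
\]
Poisson's integral and the Beta integral give
\[
 M_\alpha:=\int_0^\infty e^{-\tau}I_\alpha(\tau)\,\tau^{s/2-1}d\tau
 =\frac{\Gamma(\frac{1-s}2)\,\Gamma(\alpha+\frac s2)}{2^{s/2}\sqrt\pi\,\Gamma(\alpha+1-\frac s2)}\qquad(\alpha\ge0).
\]
By \eqref{e:Jpq}, and by \eqref{e:Jt} after an integration by parts,
\[
 A_1=\frac{R^2}{2d}\Bigl(\frac2{R^2}\Bigr)^{s/2}M_{\nu-1},
 \qquad A_0=\frac ds\Bigl(\frac2{R^2}\Bigr)^{s/2}M_\nu .
\]
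Since $M_{\nu-1}/M_\nu=(d-s)/(d-2+s)$, the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
The upper bound in (i) follows from Proposition~\ref{p:heat}. For the other assertions we compare strips with rows of disks.

\smallskip
\noindent\emph{Rows of disks.}
If $E$ is periodic and $F=E\cap\{|x|<\pi\}$, then
\begin{equation}\label{e:cut}
 P_s(F)=\Pp_s(E)+W_s(F),\qquad
 W_s(F)=\sum_{k\ne0}\int_F\int_F\frac{dY\,dX}{|X-Y+(2\pi k,0)|^{2+s}} .
\end{equation}
Let $\mathcal D_a$ be the centered disk of radius $2\sqrt a$, whose area is that of one period of $S_a$. We use the known formulas (see \cite[Section 2.1]{Seo1} and \cite[Lemma 2.1]{Seo2})
\[
 \Pp_s(S_a)=\frac{2^{3-s}\pi^{3/2}\,\Gamma(\frac{1+s}2)}{s(1-s)\,\Gamma(1+\frac s2)}\,a^{1-s},
 \qquad
 P_s(B_r)=\frac{2^{2-s}\pi^{3/2}\,\Gamma(\frac{1-s}2)}{s(2-s)\,\Gamma(1-\frac s2)}\,r^{2-s}.
\]
They show that $(1-s)\Pp_s(S_a)\to8\pi$ as $(s,a)\to(1,1)$, and that
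\[
 \frac{P_s(\mathcal D_a)}{\Pp_s(S_a)}=\Bigl(\frac{\sqrt a}2\Bigr)^se^{\ell(s)},
 \qquad
 \ell(s)=\log\frac{2\,\Gamma(\frac{3-s}2)\,\Gamma(1+\frac s2)}{\Gamma(2-\frac s2)\,\Gamma(\frac{1+s}2)} .
\]
The function $\ell$ is concave on $[0,1]$, because the trigamma function is convex. Moreover,
\[
 \ell(0)=0,\qquad\ell'(0)=\log4-\tfrac12,\qquad\ell(1)=\log2,\qquad\ell'(1)=2-\log4 .
\]
Since $\ell(s)\le s\ell'(0)$, the row of disks beats the strip whenever $a<e/4$. This completes the proof of (i).

Now let $a=1-c(1-s)$ with $c$ fixed, and let $s\uparrow1$. Since $W_1(\mathcal D_1)=2\pi\Theta$, expansion at $s=1$ gives
\begin{equation}\label{e:expand}
 P_s(\mathcal D_a)-W_1(\mathcal D_1)-\Pp_s(S_a)\longrightarrow
 8\pi\Bigl(3\log2-2-\frac c2\Bigr)-2\pi\Theta=4\pi(c_*-c).
\end{equation}
Also $W_s(\mathcal D_a)\to W_1(\mathcal D_1)$. So for $c>c_*$ the disks eventually beat the strip, and $R_*\ge1-(c_*+o(1))(1-s)$.

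\smallskip
\noindent\emph{Positivity of $c_*$.}
By Parseval's identity for $(1+\zeta)^{-3/2}$, the average of $|1+\zeta|^{-3}$ over the circle $|\zeta|=\varrho<1$ is $\sum_i((3/2)_i/i!)^2\varrho^{2i}$. For independent uniform points of the unit disk, the mean of $|X-Y|^{2i}$ is $\binom{2i+2}i/(i+1)^2$. Hence, with $\zeta(\cdot)$ the Riemann zeta function,
\[
 \Theta=\frac2{\pi^2}\sum_{i\ge0}\frac{\gamma_i\,\zeta(2i+3)}{\pi^{2i}},
 \qquad \gamma_i=\Bigl(\frac{(3/2)_i}{(i+1)!}\Bigr)^2\binom{2i+2}i .
\]
We have $\gamma_{i+1}/\gamma_i=(2i+3)^3/(2(i+1)(i+2)(i+3))<4$. The first three terms of the sum are less than $1.2021$, $0.2365$, and $0.0607$. Therefore
\[
 \Theta<\frac2{\pi^2}\Bigl(1.2021+0.2365+\frac{0.0607}{1-4/\pi^2}\Bigr)<0.313<0.317<12\log2-8 ,
\]
which says that $c_*>0$.

\smallskip
\noindent\emph{Compactness.}
Suppose that the matching upper bound for $R_*$ fails. By Lemma~\ref{l:stretch}, there are $c<c_*$, exponents $s_i\uparrow1$, and periodic sets $E_i$ with the area of $S_{a_i}$, where $a_i=1-c(1-s_i)$, such that
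\[
 \Pp_{s_i}(E_i)<\Pp_{s_i}(S_{a_i}).
\]
Symmetrization in $z$ does not increase $\Pp_s$, and neither does symmetric decreasing periodic rearrangement in $x$ \cite[Theorem 1.2]{CCM}. So we may assume that $E_i=\{|z|<u_i(x)\}$, with $u_i$ even and nonincreasing on $(0,\pi)$. We often drop the index $i$, and $C$ denotes an absolute constant.

Integrate \eqref{e:planar} against $t^{-1-s/2}dt$. By scaling and the bound $p-G_t(2p)\le\min\{p,\sqrt{t/\pi}\}$, the integral of $D_t$ is at most $C(a^{1-s}-\E u^{1-s})/(1-s)$. For $0<t\le\tau\le1$, apply \eqref{e:chain2} with $m^2t\in[\tau/4,\tau]$, and note that $\int_0^\tau t^{-(1+s)/2}dt=2\tau^{(1-s)/2}/(1-s)$. We obtain
\begin{equation}\label{e:star}
 \tau^{-s/2}\inf_{\tau/4\le t\le\tau}\E_tG_t(u-u')<C\bigl(a^{1-s}-\E u^{1-s}\bigr)\qquad(0<\tau\le1).
\end{equation}

By Jensen's inequality and \eqref{e:hyper}, for these $t$ we have $\E_t[G_t(u-u')\mid X]\ge u/4$ wherever $u\ge C\tau^{-1/2}$. So \eqref{e:star} shows that the integral of $u_i$ over this set is at most $C\tau^{1/4}$. The $u_i$ are therefore uniformly integrable. By Helly's theorem, a subsequence converges in $L^1$ to a function $u_\infty$ of mean one. Let $E_\infty=\{|z|<u_\infty(x)\}$.

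The lower bound in the $\Gamma$-convergence theorem of \cite[Theorem 2]{ADM} states that, for every bounded open rectangle $\Omega$,
\begin{equation}\label{e:ADM}
 \liminf_{i\to\infty}\,(1-s_i)\int_{E_i\cap\Omega}\int_{\Omega\setminus E_i}|X-Y|^{-2-s_i}\,dY\,dX\ge2\Per(E_\infty;\Omega).
\end{equation}
Hence $\Per(E_\infty;\{|x|<\pi\})\le4\pi$. If $u_\infty>0$ almost everywhere, this forces $u_\infty=1$. Otherwise $u_\infty$ vanishes near $\pm\pi$, and the classical isoperimetric inequality gives $E_\infty\cap\{|x|<\pi\}=\mathcal D_1$. We rule out both possibilities.

\smallskip
\noindent\emph{The limit is not a strip.}
Suppose that $u_i\to1$, and let $\Psi(r)=\min\{r^2,|r|\}$. Subtracting the tangent line of $p^{1-s}$ at $a$, we get
\[
 a^{1-s}-\E u^{1-s}\le C(1-s)\,\E\,\Psi(u-a)+C\,\Prob(u<1/4).
\]
For $\tau=1$, the left side of \eqref{e:star} is at least $C^{-1}\E\,\Psi(u-a)$, by \eqref{e:meanfield} and Jensen's inequality. For large $i$ the term containing $\Psi$ can thus be absorbed. The right side of \eqref{e:star} is then at most $C\,\Prob(u<1/4)$.

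Now fix a small $\tau$, so that $G_t(1/2)\ge1/8$ for $t\le\tau$. Since $\Prob(u_i<3/4)\to0$, \eqref{e:hyper} shows that for large $i$ and $\tau/4\le t\le\tau$, the conditional probability of $\{u'\ge3/4\}$ given $X$ is at least $1/2$. The left side of \eqref{e:star} is therefore at least $\frac1{16}\tau^{-1/4}\,\Prob(u<1/4)$. For small $\tau$ this contradicts the strict inequality \eqref{e:star}.

\smallskip
\noindent\emph{The limit is not a disk.}
Suppose that the limit is $\mathcal D_1$, which has radius $2$. For $\Omega=(-2.2,2.2)\times(-3,3)$ the right side of \eqref{e:ADM} equals $8\pi$. This already accounts for the whole limit of $(1-s_i)\Pp_{s_i}(E_i)$. Hence
\[
 (1-s_i)\int_{E_i\cap\{2.2<x<2.5\}}\int_{\R^2\setminus E_i}|X-Y|^{-2-s_i}\,dY\,dX\longrightarrow0 .
\]
By monotonicity, $u_i(2.2)\to0$. For $2.2<x<2.5$ and $0<z<u(x)$, put $\varrho=u(x)-z$. The square $(x,x+\varrho)\times(u(x),u(x)+\varrho)$ lies outside $E_i$, and it contributes at least $C^{-1}\varrho^{-s}$ to the inner integral at $(x,z)$. Integrating in $z$ and $x$, we conclude that $u_i(2.5)^{1-s_i}\to0$. In particular, $u_i(2.5)=o(1-s_i)$.

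Let $F_i=E_i\cap\{|x|<\pi\}$ and $\tilde F_i=E_i\cap\{|x|<2.5\}$. A point $(x,z)\in F_i$ has interaction at most $C(\pi-|x|)^{-s}$ with all the other cells together. Therefore
\[
 W_{s_i}(F_i)\le W_{s_i}(\tilde F_i)+\frac{C\,u_i(2.5)}{1-s_i}=W_1(\mathcal D_1)+o(1).
\]
In the last step we used that $\tilde F_i\to\mathcal D_1$ in measure, and that the summed kernel in \eqref{e:cut} is bounded and converges uniformly for horizontal separations at most $5$. By \eqref{e:cut} and the fractional isoperimetric inequality,
\[
 \Pp_{s_i}(E_i)\ge P_{s_i}(\mathcal D_{a_i})-W_1(\mathcal D_1)-o(1).
\]
Since $c<c_*$, \eqref{e:expand} shows that the right side exceeds $\Pp_{s_i}(S_{a_i})$ for large $i$. This contradiction proves the expansion in (ii). The last two assertions of the theorem follow from this expansion, $c_*>0$, and Theorem~\ref{t:dim}.
\end{proof}

\end{document}
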